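\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\vare}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Simple $1.44$-Approximation Algorithm for Nash Social Welfare\\ under Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $1.44$-approximation algorithm for Nash social welfare with additive valuations, consisting of two ascending auctions. Its short, self-contained analysis yields a new proof of Viswanathan's theorem \cite{Vis26a} that the factor $e^{1/e}\approx 1.4447$ can be beaten.
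\end{abstract}

\section{Introduction}

In the Nash social welfare problem, a set $G$ of indivisible goods must be divided among a set $N$ of $n$ agents, where agent $i$ has an additive valuation $v_i$. We seek disjoint bundles $(Y_1,\dots,Y_n)$ with the largest possible geometric mean $\left(\prod_{i\in N}v_i(Y_i)\right)^{1/n}$. This objective is central to fair division, in part because its maximizers are both Pareto optimal and envy-free up to one good \cite{CKM19}.

Constant factor approximations were first obtained by rounding market equilibria \cite{CG15,CDG17}. Barman, Krishnamurthy and Vaish \cite{BKV18} then brought the factor arbitrarily close to $e^{1/e}$. In the other direction, it is NP-hard to achieve a factor of $1.069$ \cite{GHM18}, and a factor of $1.076$ assuming the unique games conjecture \cite{Vis26b}.

Recently, Viswanathan \cite[Theorem 1.1]{Vis26a} showed that a randomized polynomial time algorithm achieves $e^{1/e}-c$ for some constant $c>0$, estimated there at about $10^{-80}$. That proof solves the configuration LP and characterizes the fractional bundles on which Shmoys--Tardos rounding is nearly tight. It then splits into three cases, the last of which needs a new variant of dependent rounding. We prove the following stronger statement by elementary means.

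\begin{theorem}\label{thm:main}
Nash social welfare with additive valuations admits a deterministic polynomial time $1.44$-approximation algorithm.
\end{theorem}

Since $e^{1/e}>1.444$, this gives the theorem of \cite{Vis26a} with $c=0.004$ and without randomness. The algorithm solves no linear program, and its analysis relies on no earlier result about Nash welfare. The same analysis bounds the integrality gap of the configuration LP by $1.44$ (Corollary \ref{cor:gap}). It therefore also recovers the separation from the weighted problem, where the gap is $e^{1/e}$ \cite{BFH26}.

\subsection{Overview of Proof}

We ignore factors of $1+\vare$ in this overview. The first auction rescales the valuations and finds prices $p$ and an allocation. Nobody values a good above its price, and owners value their goods exactly at their prices. Every bundle costs at least a chosen threshold $\mu$, and at most $\mu$ once its most expensive good is removed.

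These prices already explain the factor $e^{1/e}$. Give a good the weight $\pi_g=p_g$ if $p_g\le1$, and $\pi_g=1+\ln p_g$ otherwise. Then the logarithm of any agent's value for any set $S$ is at most $\pi(S)-1$, so $\pi(G)-n$ bounds the optimal sum of log utilities. Compare this bound with the allocation, one agent at a time. An agent with an expensive good falls short by at most $\mu$, the price of her other goods. Among the remaining agents, the worst case is a bundle of price $\mu$, which falls short by $\mu-1-\ln\mu$. The two losses are equal at $\mu=1/e$.

We take $\mu=4/11$, slightly below $1/e$. Now the only agents who lose more than $\mu$ are those with cheap bundles, whom we call \emph{needy}, and their excess loss is below $0.012$. Moreover, the estimate for an agent with a large good never used her small goods, so we may collect these in a common \emph{pool}.

In the second auction, the needy agents set their bundles aside. An agent without a bundle takes a better one from the pool if she can. Otherwise she bids for a large good, displacing its holder. If all large goods have become too expensive, she returns to what she had. Each needy agent is then accounted for in one of two ways.
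\begin{itemize}
\item Her bundle is replaced by a better bundle from the pool, possibly held by another agent. This improves the allocation.
\item She returns to her bundle. Then neither the pool nor the large goods are attractive to her, and this improves the \emph{upper bound}: after adjusting the weights, we can subtract $\ln1.05$ from her term.
\end{itemize}
In both cases her loss falls below $\mu$, and the approximation factor becomes $e^{4/11}<1.44$.

\subsection{Other Related Work}

The closest work is \cite{Vis26a}. From it we take the idea that $e^{1/e}$ is beaten by passing the small goods of agents who hold large goods to agents who do not. There, this is done fractionally, after showing that the agents mostly agree on which goods are large. Here the agreement is automatic, because largeness is defined by a common price.

The output of our first auction is a version of the price envy-free up to one good allocations of \cite{BKV18}, so Lemma \ref{lem:prices} is essentially due to them. We include a proof that avoids their alternating path structure. Its mechanism, in which agents scale their bids and goods move to higher bidders, resembles the auction of Garg and Kapoor \cite{GK06} for market equilibria and the primal-dual algorithm of Chakrabarty and Goel \cite{CG10} for budgeted allocation. The bidding rule of our second auction is the classical one for the assignment problem \cite{DGS86,Ber88}. Rematching single goods after the rest have been allocated is also a familiar step for Nash welfare; see \cite{GHL23}.

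Upper bounds that treat expensive goods separately go back to Cole and Gkatzelis \cite{CG15}. The tangent line form of the bound in the overview appears in the work of Feng, Hu and Li \cite{FHL26}, who also give a short proof of the factor $e^{1/e}$. The configuration LP for Nash welfare is due to Feng and Li \cite{FL25}. What we add is the second auction, with its pool and return rules, and the sharper upper bound that it certifies.

\subsection{Organization}

Section \ref{sec:prelims} fixes notation. Section \ref{sec:prices} computes the prices. Section \ref{sec:main} describes and analyzes the second auction, and Section \ref{sec:together} derives Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

Let $m=|G|$. An \emph{allocation} $Y=(Y_1,\dots,Y_n)$ consists of disjoint subsets of $G$. Goods left over by our algorithm may be handed out arbitrarily. We write $\NSW(Y)=\left(\prod_{i}v_i(Y_i)\right)^{1/n}$, and call $Y$ a $\rho$-approximation if no allocation has Nash welfare above $\rho\cdot\NSW(Y)$. For a vector $p$ indexed by goods, $p(S)$ denotes $\sum_{g\in S}p_g$.

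The input values are nonnegative rationals. After scaling, they are integers between $0$ and some $V$ of polynomial bit length. We discard goods that nobody values. We also assume that there are distinct goods $g_1,\dots,g_n$ with $v_i(g_i)\ge1$ for every $i$. This can be tested by bipartite matching, and if it fails then every allocation has Nash welfare $0$.

Throughout, we fix
\[
\mu=\frac4{11}\qquad\text{and}\qquad\vare=10^{-4}.
\]
We use one consequence of the concavity of the logarithm.

\begin{fact}\label{fact:tangent}
For all $y,t>0$, we have $\ln y\le\ln t-1+y/t$.
\end{fact}

\section{Pricing the Goods}\label{sec:prices}

\begin{lemma}\label{lem:prices}
In polynomial time, we can compute a partition $X=(X_1,\dots,X_n)$ of $G$, multipliers $\alpha_i>0$ and prices $p_g>0$ such that every agent $i$ satisfies the following.
\begin{description}
\item[(P1)] $\alpha_iv_i(g)\le(1+\vare)p_g$ for all $g\in G$, and $\alpha_iv_i(g)=p_g$ for all $g\in X_i$.
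\item[(P2)] The goods of $X_i$ other than its most expensive one have total price at most $(1+\vare)\mu$.
\item[(P3)] $p(X_i)\ge\mu$.
\end{description}
\end{lemma}

\begin{proof}
At all times, the price of a good $g$ is defined as $\alpha_jv_j(g)$, where $j$ is its current owner. Start with $\alpha_i=\mu/(mV)$ for all $i$, and give each good to an agent who values it most. While some agent $i$ has $p(X_i)<\mu$, do the following.
\begin{quote}
If some good $g$ has $\alpha_iv_i(g)>p_g$, move $g$ to $X_i$. Otherwise, multiply $\alpha_i$ by $1+\vare$.
\end{quote}
Property (P3) holds when the loop stops. Properties (P1) and (P2) hold at the start, when $p(G)\le\mu$, and we check that they persist. Prices never decrease, and $\alpha_i$ is raised only when $\alpha_iv_i(g)\le p_g$ for all $g$. This preserves (P1). For (P2), an agent who receives a good $g$ has $p(X_i\setminus\{g\})<\mu$, and an agent whose multiplier is raised has $p(X_i)<(1+\vare)\mu$. Losing a good cannot violate (P2).

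To bound the running time, we claim that an agent $i_0$ with $p(X_{i_0})<\mu$ has $\alpha_{i_0}\le(2V)^n$. Suppose not. For $t=0,\dots,n-1$, let $i_{t+1}$ be the owner of the good $g_{i_t}$ from Section \ref{sec:prelims}. By (P1),
\[
\alpha_{i_t}\le2p_{g_{i_t}}\le2V\alpha_{i_{t+1}}.
\]
Hence $\alpha_{i_t}>(2V)^{n-t}$, and each of $g_{i_0},\dots,g_{i_{n-1}}$ has price above $1$. The sequence $i_0,\dots,i_n$ contains a repetition. Choose $s<t$ with $i_s=i_t$ and $t$ as small as possible. Since $i_0$ owns no good of price above $1$, we have $s\ge1$. But then $i_t$ owns the two distinct goods $g_{i_{s-1}}$ and $g_{i_{t-1}}$, contradicting (P2).

By the claim, each multiplier is raised $O\big((n\log(2V)+\log m)/\vare\big)$ times. While the multipliers are fixed, each move of a good strictly increases its price, so each good moves fewer than $n$ times. The number of steps, and the bit length of every number, is therefore polynomial.
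\end{proof}

From now on, $X$, $\alpha$ and $p$ are fixed. We work with the additive valuations given by $w_i(g)=\min\{\alpha_iv_i(g),p_g\}$. Thus $w_i(g)\le p_g$, with equality when $g\in X_i$. By (P1), every $S\subseteq G$ satisfies
\begin{equation}\label{eq:w}
w_i(S)\le\alpha_iv_i(S)\le(1+\vare)w_i(S).
\end{equation}

\section{The Main Algorithm}\label{sec:main}

\begin{definition}[Large Goods, Homes and the Pool]
A good is \emph{large} if $p_g>1.1$, and \emph{small} otherwise. Let $L$ be the set of large goods. Agent $i$ is \emph{rich} if $X_i$ contains a large good, and \emph{poor} otherwise. A poor agent is \emph{needy} if $p(X_i)<0.4$. The \emph{home} of agent $i$ is $X_i\cap L$ if she is rich, and $X_i$ if she is poor. The \emph{initial pool} $P^0$ consists of the small goods in the bundles of the rich agents.
\end{definition}

By (P2), the home of a rich agent is a single good, so there are exactly $|L|$ rich agents. Also by (P2), each good of $P^0$ has price at most $(1+\vare)\mu<0.45$. Using (P2) and (P3) once more,
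\begin{equation}\label{eq:bounds}
p(P^0)\le(1+\vare)\mu|L|,\qquad\text{and}\qquad\mu\le p(X_i)\le1.5\quad\text{for every poor agent }i.
\end{equation}

\subsection{The Second Auction}

The auction maintains an allocation $Y$, a pool $P$, an auction price $q_h$ for each $h\in L$, and a number $\lambda_i$ for each agent. The numbers $\lambda_i$ are recorded only for the analysis. For the current pool $P$, we write
\[
P_i=\{g\in P:\ 1.1\,w_i(g)\ge p_g\}.
\]
Initially $P=P^0$, $q_h=p_h$ and $\lambda_i=1$. Needy agents start with $Y_i=\emptyset$, and all other agents start with their homes.

While some agent $i$ has $Y_i=\emptyset$, let $r=\min_{h\in L}q_h/w_i(h)$, where $r=\infty$ if $i$ values no large good. Apply the first of the following rules that is available to $i$.
\begin{description}
\item[Collect.] If $w_i(P_i)\ge0.45$, let $Y_i$ be an inclusion-minimal subset of $P_i$ with $w_i(Y_i)\ge0.45$, and remove it from $P$.
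\item[Bid.] If $r<1.05$, set $\lambda_i=r$. Agent $i$ takes a good $h$ attaining the minimum from its current holder, and $q_h$ is multiplied by $1+\vare$.
\item[Return.] Otherwise, set $\lambda_i=1.05$ and let $Y_i$ be the home of $i$. If $i$ is rich, this takes a large good from its current holder.
\end{description}
The home of a poor agent is never given to anyone else, so $Y$ is always an allocation. The algorithm outputs $Y$ once all bundles are nonempty.

\begin{lemma}\label{lem:auction}
The second auction runs in polynomial time and maintains the following properties.
\begin{description}
\item[(Q1)] For all $i\in N$ and $h\in L$, we have $1\le\lambda_i\le1.05$, $q_h\ge p_h$ and $\lambda_iw_i(h)\le q_h$.
\item[(Q2)] If $\lambda_i>1$, then $w_i(P_i)<0.45$.
\item[(Q3)] For each $h\in L$, some agent $i$ has $Y_i=\{h\}$, and $q_h\le(1+\vare)\lambda_iw_i(h)$.
\end{description}
\end{lemma}

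\begin{proof}
All three properties hold initially. Auction prices never decrease, so $q_h\ge p_h\ge w_i(h)$ and $r\ge1$. Whenever $\lambda_i$ is set, it is set to $\min\{r,1.05\}$, which gives (Q1). At that moment Collect is unavailable to $i$, and the pool only shrinks afterwards, which gives (Q2).

A large good only passes from its holder to an agent with an empty bundle. While $i$ holds $h$, neither $q_h$ nor $\lambda_i$ changes. So it suffices to check (Q3) when $i$ acquires $h$. After a Bid it holds with equality. A Bid on $h$ requires $q_h<1.05p_h$, so $q_h\le(1+\vare)1.05p_h$ at all times. This gives (Q3) after a Return, since then $\lambda_i=1.05$ and $w_i(h)=p_h$.

The same bound shows that each large good receives $O(1/\vare)$ bids. An agent who applies Collect or Return keeps her bundle forever. This is clear when the bundle consists of small goods. If she returns to a large good $h$, then $q_h\ge1.05\,w_i(h)=1.05p_h$, so nobody bids on $h$ again, and $h$ is nobody else's home. Hence there are $O(m/\vare+n)$ steps, and each takes polynomial time.
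\end{proof}

\subsection{Analysis}

Let $Y$, $P$, $q$ and $\lambda$ now denote the final values. Define positive weights on the goods by
\[
\pi_g=\begin{cases}
1+\ln q_g&\text{if }g\in L,\\
p_g&\text{if }g\in P,\\
1.1\,p_g&\text{otherwise.}
\end{cases}
\]
The first lemma bounds the value of every bundle in terms of these weights. The second shows that $Y$ comes close to the resulting bound on the optimum.

\begin{lemma}\label{lem:upper}
For every agent $i$ and every $S\subseteq G$ with $w_i(S)>0$,
\[
\ln w_i(S)\le\pi(S)-1-\ln\lambda_i.
\]
\end{lemma}

\begin{proof}
We apply Fact \ref{fact:tangent} to $y=w_i(S)$, with a different $t$ in each of three cases.

\medskip\noindent\textbf{Case 1:} $S$ contains a large good. Choose $h\in S\cap L$ with $q_h$ largest, and let $t=q_h/\lambda_i$. By (Q1), $t>1.1/1.05>1$. Also by (Q1), each large $g\in S$ has $w_i(g)/t\le1\le\pi_g$. Each small $g\in S$ has $w_i(g)/t\le p_g\le\pi_g$. Hence $w_i(S)/t\le1+\pi(S\setminus\{h\})$, and
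\[
\ln w_i(S)\le\ln t+\pi(S\setminus\{h\})=\pi(S)-1-\ln\lambda_i.
\]

\noindent\textbf{Case 2:} $S$ contains no large good and $\lambda_i=1$. Taking $t=1$ gives $\ln w_i(S)\le p(S)-1\le\pi(S)-1$.

\medskip\noindent\textbf{Case 3:} $S$ contains no large good and $\lambda_i>1$. Take $t=1/1.1$. A good $g\in S\setminus P_i$ has $1.1\,w_i(g)\le\pi_g$. This follows from the definition of $P_i$ if $g\in P$, and from $w_i(g)\le p_g$ otherwise. A good $g\in P_i$ has $1.1\,w_i(g)\le\pi_g+0.1\,w_i(g)$. By (Q2), we get $1.1\,w_i(S)\le\pi(S)+0.045$, so
\[
\ln w_i(S)\le\pi(S)-1+0.045-\ln1.1\le\pi(S)-1-\ln1.05.
\]
The last step uses $\ln(1.1/1.05)=\ln(22/21)\ge1/22>0.045$. The claim follows since $\lambda_i\le1.05$.
\end{proof}

\begin{lemma}\label{lem:lower}
The final allocation satisfies
\[
\pi(G)-\sum_{i\in N}(1+\ln\lambda_i)\le\sum_{i\in N}\ln w_i(Y_i)+(\mu+2\vare)n.
\]
\end{lemma}

\begin{proof}
Each agent ends as exactly one of the following: a \emph{holder} of a large good, a \emph{collector} whose bundle came from the pool, or a \emph{resident}, meaning a poor agent with $Y_i=X_i$. By (Q3) there are $|L|$ holders, which is also the number of rich agents. So the number of collectors equals the number of poor agents who are not residents. All of the latter are needy, because the other poor agents never move.

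The set $G$ is the disjoint union of $L$, $P^0$ and the homes of the poor agents, and the goods of $P^0\setminus P$ are exactly those of the collectors. Therefore
\[
\pi(G)=\sum_{h\in L}(1+\ln q_h)+p(P^0)+0.1\sum_{i\text{ collector}}p(Y_i)+1.1\sum_{j\text{ poor}}p(X_j).
\]
Goods of $P^0$ have price below $0.45$. By minimality, a collector thus has $w_i(Y_i)<0.9$, and so $p(Y_i)\le1.1\,w_i(Y_i)<1$. Pair each collector with a distinct needy agent $j$ who is not a resident, and recall that $p(X_j)<0.4$. Together with \eqref{eq:bounds}, this shows that $\pi(G)\le\sum_{i\in N}s_i$, where
\[
s_i=\begin{cases}
1+\ln q_h+(1+\vare)\mu&\text{if $i$ is the holder of $h$,}\\
0.1+1.1\cdot0.4=0.54&\text{if $i$ is a collector,}\\
1.1\,p(X_i)&\text{if $i$ is a resident.}
\end{cases}
\]
It remains to show that $d_i=s_i-1-\ln\lambda_i-\ln w_i(Y_i)$ is at most $\mu+2\vare$ for every agent.

\medskip\noindent\textbf{Holders.} By (Q3), $d_i\le\ln(1+\vare)+(1+\vare)\mu\le\mu+2\vare$.

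\medskip\noindent\textbf{Collectors.} Since $\lambda_i\ge1$ and $w_i(Y_i)\ge0.45$, we have $d_i\le-0.46-\ln0.45<0.34<\mu$.

\medskip\noindent\textbf{Residents.} Here $w_i(Y_i)=p(X_i)$, so $d_i=f(p(X_i))-\ln\lambda_i$ for the convex function $f(x)=1.1x-1-\ln x$. Its relevant values are
\[
f(\mu)=\ln2.75-0.6<0.4117,\qquad f(0.4)=\ln2.5-0.56<0.357,\qquad f(1.5)=0.65-\ln1.5<0.25.
\]
If $i$ is not needy, then $p(X_i)\in[0.4,1.5]$ by \eqref{eq:bounds}, and convexity gives $d_i<0.357<\mu$. If $i$ is needy, then $p(X_i)\in[\mu,0.4]$. She became a resident by applying Return, so $\ln\lambda_i=\ln1.05>0.0487$. Convexity now gives $d_i<0.4117-0.0487=0.363<\mu$.
\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{restated}
Nash social welfare with additive valuations admits a deterministic polynomial time $1.44$-approximation algorithm.
\end{restated}

\begin{proof}
Run the two auctions and output $Y$. This takes polynomial time by Lemmas \ref{lem:prices} and \ref{lem:auction}. By \eqref{eq:w} and Lemma \ref{lem:upper}, whenever $v_i(S)>0$ we have
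\begin{equation}\label{eq:dual}
\ln\big(\alpha_iv_i(S)\big)\le\vare+\pi(S)-1-\ln\lambda_i.
\end{equation}
Let $X^*$ be an optimal allocation. Its bundles are disjoint and have positive value, and the weights $\pi_g$ are positive. Summing \eqref{eq:dual} over these bundles, and then applying Lemma \ref{lem:lower} and \eqref{eq:w}, gives
\[
\sum_{i\in N}\ln\big(\alpha_iv_i(X_i^*)\big)\le\vare n+\pi(G)-\sum_{i\in N}(1+\ln\lambda_i)\le\sum_{i\in N}\ln\big(\alpha_iv_i(Y_i)\big)+(\mu+3\vare)n.
\]
The multipliers cancel, leaving $\NSW(X^*)\le e^{\mu+3\vare}\,\NSW(Y)$. Finally, $\mu+3\vare<0.364<\ln1.44$.
\end{proof}

The configuration LP \cite{FL25} has a variable $y_{i,S}\ge0$ for each agent $i$ and each set $S$ with $v_i(S)>0$. It maximizes $\frac1n\sum_{i,S}y_{i,S}\ln v_i(S)$, subject to $\sum_Sy_{i,S}=1$ for each agent $i$ and $\sum_i\sum_{S\ni g}y_{i,S}\le1$ for each good $g$.

\begin{corollary}\label{cor:gap}
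The value of the configuration LP is at most $\ln\big(1.44\cdot\NSW(Y)\big)$. In particular, its integrality gap for Nash social welfare is at most $1.44$.
\end{corollary}

\begin{proof}
Multiply \eqref{eq:dual} by $y_{i,S}$ and sum over all $i$ and $S$. By the LP constraints, the right side is at most $\vare n+\pi(G)-\sum_i(1+\ln\lambda_i)$. The rest of the preceding proof applies unchanged.
\end{proof}

\begin{remark}
The thresholds in the algorithm were chosen to keep the arithmetic short. We do not claim that $1.44$ is the best factor that this approach can give.
\end{remark}

\end{document}
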